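# Exact noise threshold and query laws for Grover search

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We study quantum search among $N=2^n$ items when every qubit leaving the oracle is depolarized independently with error probability $\varepsilon$, all other operations being ideal. A polynomial quantum speedup is shown to survive for every $\varepsilon<3/4$. This threshold is exact, and the best previous guarantee was $5.1\times10^{-4}$. An encoded Grover algorithm uses $O(n^2N^{\alpha(\varepsilon)})$ oracle calls, with an explicit $\alpha(\varepsilon)<1$. For $1/10\le\varepsilon<3/4$ this is optimal among all algorithms, up to a power of $n$. As $\varepsilon\to0$ we determine the excess of the optimal exponent over $1/2$ within a factor of two. If the noise also acts before the oracle, $\Omega(N\min\{1,n\varepsilon\})$ calls are needed, which improves the known bound by a factor of up to $n$. In both models the allowed-error law for searching with $O(\sqrt N)$ calls is $\varepsilon_{th}(N)=\Theta(1/(\sqrt N\log N))$, whatever error correction is used.

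## 1. INTRODUCTION

Grover's algorithm [1] finds a marked item among $N=2^n$ with $O(\sqrt N)$ oracle calls, which is optimal [2]. The known gates of the algorithm can be protected by fault-tolerant methods. The oracle is an unknown operation, so those methods do not apply to it. How much noise a search can tolerate is therefore mainly a question about the oracle calls.

Salas [3] simulated an unencoded Grover network with $n\le7$ under single-qubit depolarizing noise. He fitted an allowed-error law $\varepsilon_{th}\sim N^{-1.1}$ and inferred an absolute threshold of $0.043$ for that network. The fit cannot persist for large $N$: the network has $O(n^2\sqrt N)$ error locations, so rates of order $1/(n^2\sqrt N)$ are harmless (compare Azuma [4]). His work leaves open what the allowed-error law and the absolute threshold become when any encoding is permitted.

For a long time the results on general algorithms were negative. Regev and Schiff [5] showed that $\Omega(N)$ calls are needed if the oracle fails to act with constant probability. Vrana *et al.* [6] obtained a linear bound when the whole memory is depolarized at once, and Chen *et al.* [7] a nearly linear one for circuits in which every qubit is noisy. Rosmanis [8] proved the bound $\Omega(pN)$ when the whole query register is depolarized or dephased with probability $p$. Agarwal *et al.* [9] extended the dephasing bound to other functions. For independent single-qubit noise acting both before and after the oracle, Rosmanis [10] proved the bound $\Omega(\varepsilon N)$.

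Shen and Choi [11] recently found that independent noise acting only after the oracle behaves differently. They distill an almost ideal oracle from many weak queries, and conclude that search keeps a quantum advantage at rates below $5.1\times10^{-4}$, with an exponent tending to $1/2$ as the rate vanishes. They note that the true threshold may be higher. Their lower bound concerns distillation protocols that satisfy the Knill–Laflamme conditions, and not arbitrary search algorithms.

Here we show that the true threshold in their model is $3/4$, the point of complete depolarization, and we find the optimal exponent for all $\varepsilon\ge1/10$ below it. From [11] we take the reduction to phase errors, the use of weak queries, and the idea of undoing the oracle's action with a second round of calls. The new step is to let many Grover searches share the same weak queries. Each search hides the others from the environment, and only the search that contains the marked item has to stay coherent. No ideal oracle is ever produced. The lower bound follows a damped branch of the computation, as in [5, 8–10]. Our damping comes from a weak test on the environment that is allowed to give false alarms.

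Section 2 recalls the noiseless algorithm and Section 3 fixes the decoherence model. Section 4 derives the lower bound, the encoded algorithm, the resulting query laws and the allowed-error law.

## 2. GROVER SEARCH ALGORITHM

Addresses are vectors of $\mathbb F_2^n$, with $n\ge3$, and $e_1,e_2$ are the first two unit vectors. Exactly one address $x$ is marked. The oracle acts on $n$ address qubits and one response qubit, which it flips if the address is $x$:

$$O_x=I-2\Pi_x,\qquad \Pi_x=|x\rangle\langle x|\otimes|-\rangle\langle-| .\tag{1}$$

Grover's algorithm on a block of $B$ items has three steps:

1) Prepare the uniform superposition over the block.

2) Apply $J=\lfloor\pi/(4\arcsin B^{-1/2})\rfloor\le\sqrt B$ times the sign change of the marked item, followed by the inversion about the mean.

3) Measure.

If the block contains one marked item, it is found with probability at least $1-1/B$ [12], and with certainty for $B=1$ (where $J=0$) and $B=4$. We always take $B$ to be a power of 4, so this probability is at least $15/16$.

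## 3. DECOHERENCE MODEL

The depolarizing channel leaves a qubit unchanged with probability $1-\varepsilon$ and applies each of $X,Y,Z$ with probability $\varepsilon/3$. We take $0<\varepsilon\le3/4$. Up to a phase, the error on the address is $X^aZ^z$ with probability

$$p(a,z)=\prod_{i=1}^np_1(a_i,z_i),\qquad p_1(0,0)=1-\varepsilon,\quad p_1(0,1)=p_1(1,0)=p_1(1,1)=\varepsilon/3 .\tag{2}$$

A *call* is $O_x$ followed by this channel on each of the $n+1$ qubits. As in [8, 10, 11], all operations independent of $x$ are ideal and free, and the workspace is unlimited. Let $Q(N,\varepsilon)$ be the least number of calls with which some algorithm outputs $x$ with probability at least $1/2$, for every $x$. Let $Q_2(N,\varepsilon)$ be the same quantity when the channel acts both before and after $O_x$.

An algorithm can add noise by itself. Hence $Q\le Q_2$, both are nondecreasing in $\varepsilon$, and our lower bounds remain true if the other operations are noisy too.

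Bit flips after the oracle can be removed with a repetition code [11]. Copy the address into the query register with CNOT gates, set the response to $|-\rangle$, make the call, and repeat the CNOT gates. The query register now holds $a$. The response is unentangled with the address and is discarded. With the error recorded in an environment $E$, this *reduced call* is $|y\rangle\mapsto(-1)^{[y=x]}V|y\rangle$, where

$$V|y\rangle=|y\rangle\sum_a\sqrt{p(a)}\,|a\rangle|a\rangle_E|\eta_{a,y}\rangle_E,\qquad|\eta_{a,y}\rangle=\sum_z\sqrt{p(z|a)}\,(-1)^{z\cdot y}|z\rangle .\tag{3}$$

Given $a$, a uniform superposition over a set $c$ of addresses leaves the environment in the state

$$\sigma_{a,c}=\frac1{|c|}\sum_{y\in c}|\eta_{a,y}\rangle\langle\eta_{a,y}| .\tag{4}$$

When $c$ contains all addresses, this is the positive definite diagonal matrix $P_a$ with entries $p(z|a)$.

## 4. ANALYTICAL RESULTS

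### 4.1 Damping bound

Let $C_x$ be an isometry that purifies one call, using a fresh environment, and let $C_0$ be an isometry of the same shape that does not depend on $x$. We write $\mathbb E_x$ for the average over uniform $x$.

**Lemma 1.** *Suppose there are contractions $R_x$ on the fresh environment and operators $F_x\ge0$ on the query register such that*

$$\mathbb E_x\,(I-C_0^\dagger R_x^\dagger R_xC_0)\le bI,\qquad\mathbb E_xF_x\le rI,\tag{5}$$

*and, for all vectors $\phi,\psi$ of the query register and any auxiliary system,*

$$\|R_xC_x\phi+R_x(C_x-C_0)\psi\|^2\le\|\phi\|^2+\langle\psi|F_x|\psi\rangle .\tag{6}$$

*Then a search that succeeds with probability at least $1/2$ makes $T\ge\min\{1/(8b),1/(40r)\}$ calls.*

*Proof.* Defer all measurements. Let $\psi_t^x$ be the state of algorithm and environment after $t$ calls and the unitary that follows them. Let $\psi_t$ be the same state with $C_0$ in place of $C_x$; it does not depend on $x$. A tilde denotes the application of $R_x$ to each of the $t$ environments. For any $F\ge0$ on the algorithm's registers, the tilde can only decrease the expectation of $F$.

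Put $\phi_t=\tilde\psi_t^x-\tilde\psi_t$, so that $\phi_0=0$. Up to a unitary,
$$\phi_{t+1}=R_xC_x\phi_t+R_x(C_x-C_0)\tilde\psi_t .$$
Summing (5) and (6) over the calls gives $\mathbb E_x\|\phi_T\|^2\le Tr$ and $\mathbb E_x\|\tilde\psi_T\|^2\ge1-Tb$.

Let $\Lambda_x$ project onto the output $x$. Then $\mathbb E_x\|\Lambda_x\tilde\psi_T\|^2\le1/N$, and the triangle inequality gives
$$\sqrt{1/2}\ge\big(\mathbb E_x\|(I-\Lambda_x)\tilde\psi^x_T\|^2\big)^{1/2}\ge\sqrt{1-Tb-1/N}-\sqrt{Tr}.$$
If $Tb\le1/8$, then $N\ge8$ implies $Tr\ge(\sqrt{3/4}-\sqrt{1/2})^2>1/40$. ∎

We now choose $R_x$ to be the "no" branch of a weak test of whether the queried address was $x$.

**Proposition 2.** *Let $G$ be a set of equiprobable error patterns $(a,z)$, of total probability $\tau>0$. Suppose every nonempty section $G_a=\{z:(a,z)\in G\}$ has at least $M$ elements. Then*

$$Q(N,\varepsilon)\ge\tfrac1{160}\min\{\sqrt{NM},\ \tau N\}.\tag{7}$$

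*Proof.* We may omit the noise on the response qubit. Take $C_0=\sum_{a,z}\sqrt{p(a,z)}\,X^aZ^z\otimes|a,z\rangle$ and $C_x=C_0O_x$. Put $\lambda=\min\{\tau,\sqrt{M/N}\}$ and
$$R_x=\Big(I-\frac\lambda\tau\sum_a|v_{a,x}\rangle\langle v_{a,x}|\Big)^{1/2},\qquad|v_{a,x}\rangle=\frac1{\sqrt{|G_a|}}\sum_{z\in G_a}(-1)^{z\cdot x}|a,z\rangle ,$$
where $a$ runs over the nonempty sections.

Let $p_0$ be the common probability of the patterns. The operator $I-C_0^\dagger R_x^2C_0$ acts only on the address and is diagonal, with entries
$$m_x(y)=\frac\lambda\tau\sum_a\frac{p_0}{|G_a|}\Big(\sum_{z\in G_a}(-1)^{z\cdot(x+y)}\Big)^2\ge0 .$$
Thus $m_x(x)=\lambda$. By orthogonality of characters, $\mathbb E_xm_x(y)=(\lambda/\tau)\sum_ap_0\le\lambda/M$. We can therefore take $b=\lambda/M$.

The vector in (6) equals $R_xC_0[(I-\Pi_x)\phi-\Pi_x(\phi+2\psi)]$. Its squared norm is at most
$$\|(I-\Pi_x)\phi\|^2+(1-\lambda)\big(\|\Pi_x\phi\|+2\|\Pi_x\psi\|\big)^2\le\|\phi\|^2+\frac4\lambda\|\Pi_x\psi\|^2 ,$$
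by the Cauchy–Schwarz inequality. So $F_x=4\Pi_x/\lambda$ and $r=4/(\lambda N)$ are admissible. Lemma 1 gives $Q\ge\min\{M/(8\lambda),\lambda N/160\}$, which implies (7). ∎

### 4.2 Encoded Grover algorithm

Let $\varepsilon<3/4$. Choose a subspace $W\subset\mathbb F_2^n$ that contains $e_1$. Write $D=|W|$ and call the cosets of $W$ *cells*. The main case is $W=\{0,e_1\}$. Choose also a power of two $K$ with $KD\le N$. This is the number of searches that will run together.

A tuple $c=(c_1,\dots,c_K)$ of distinct cells is encoded in a flag qubit and an address register:

$$|\mu_c\rangle=\frac1{\sqrt{2N}}\sum_y|0,y\rangle+\frac1{\sqrt{2KD}}\sum_{y\in c_1\cup\dots\cup c_K}|1,y\rangle .\tag{8}$$

Given $a$, a reduced call on the address leaves the environment in the state

$$\rho_{a,c}=\frac12P_a+\frac1{2K}\sum_{j=1}^K\sigma_{a,c_j}.\tag{9}$$

Coherence can be restored when the environment learns little [13]. We need this for only one entry of $c$ at a time, so we define the *leakage*

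$$\ell=\max_{c,c'}\Big[1-\sum_ap(a)\operatorname{Tr}\big(\sqrt{\rho_{a,c}}\sqrt{\rho_{a,c'}}\big)\Big],\tag{10}$$

where $c$ and $c'$ differ in a single entry. Put $q=2\varepsilon/3<1/2$ and $\kappa=1-2\sqrt{q(1-q)}\in(0,1)$.

**Proposition 3.** *With an absolute implied constant,*

$$Q(N,\varepsilon)=O\Big((n/\kappa)^2\big(\sqrt{NKD}+NKD\,\ell\big)\Big).\tag{11}$$

*Proof.* Suppose for now that the first bit $x_1$ is known. Let $\Omega_c$ consist of a symbol $\varnothing$ and the addresses in $\bigcup_jc_j$ whose first bit is $x_1$. Then $|\Omega_c|\le N$. Put $w=x$ if $x\in\bigcup_jc_j$, and $w=\varnothing$ otherwise.

For $v\in\Omega_c$, let $S_v$ change the sign of $|1,v\rangle$, with $S_\varnothing=I$. These operators commute with $V$. Let $L=\lceil3KD\ln N/\kappa\rceil$. We use three facts.

*(a) The value $w$ can be read from $(S_wV|\mu_c\rangle)^{\otimes L}$.* In each copy, measure the first address qubit in the basis $|\pm\rangle$. Measure the flag and the other address qubits in the computational basis. Each pair $\{y,y+e_1\}\subset\bigcup_jc_j$ appears with flag 1 with probability $1/(KD)$. When it does, the sign is $-$ with probability $1-q$ if the pair contains $w$, and with probability $q$ otherwise.

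Declare a pair marked if it shows more signs $-$ than $+$. Markov's inequality, applied to $\sqrt{(1-q)/q}$ raised to the number of wrong signs minus right signs, shows that a given pair is misjudged with probability at most
$$(1-\kappa/(KD))^L\le N^{-3}.$$
If exactly one pair is declared marked, output its element in $\Omega_c$. Otherwise output $\varnothing$. Grouping the outcomes by this output gives a projective measurement that returns $w$ with probability at least $1-N^{-2}$.

*(b) A label can be exchanged for fresh copies.* The unit vectors $(S_v|\mu_c\rangle)^{\otimes L}$, $v\in\Omega_c$, have pairwise overlaps between $0$ and $(1-1/(KD))^L\le N^{-3}$. Their Gram matrix is therefore within $N^{-2}$ of the identity in operator norm. By the polar decomposition, the map $|v\rangle\mapsto(S_v|\mu_c\rangle)^{\otimes L}$ is within $N^{-2}$ of an isometry.

*(c) A reduced call is close to $S_wV$.* The two differ only in the sign of $|0,x\rangle$. On any input $S_v|\mu_c\rangle$ their outputs have overlap $1-1/N$. On $L$ copies the outputs are thus at distance at most $\sqrt{2L/N}$.

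*The encoded oracle.* The following steps are controlled on $K$ registers that hold $|c\rangle$. After each step we give the state that it approximately produces.

1) Prepare $|\mu_c\rangle^{\otimes L}$ and make a reduced call on each copy. The state is $(S_wV|\mu_c\rangle)^{\otimes L}$.

2) Perform measurement (a) coherently, recording only its output $v$ in a new register. Apply $S_v$ to every copy, and multiply by $-1$ if $v\ne\varnothing$. The state is $(-1)^{[w\neq\varnothing]}|w\rangle(V|\mu_c\rangle)^{\otimes L}$.

3) Apply isometry (b) to the new register, and make a reduced call on each of the $L$ resulting copies. Since $S_w^2=I$, the state is $(-1)^{[w\neq\varnothing]}(V|\mu_c\rangle)^{\otimes2L}$. The label $w$ has been erased.

4) In each copy the algorithm holds $a$, and given $a$ the flag and address purify $\rho_{a,c}$. Two purifications differ by a unitary on the purifying system. Apply the unitary, controlled on $a$ and $c$, that turns each copy into
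$$|\Gamma_c\rangle=\sum_a\sqrt{p(a)}\,|a\rangle|a\rangle_E\sum_z|0,z\rangle\otimes\sqrt{\rho_{a,c}}\,|z\rangle_E .$$
The copies are never used again.

The errors in norm are $\sqrt{2L/N}$ for each round of calls, $\sqrt2/N$ for the coherent measurement, and $N^{-2}$ for isometry (b). Their sum is at most $4\sqrt{L/N}$. All steps preserve $|c\rangle$, so the same bound holds for superpositions of tuples. With $2L$ calls we have therefore implemented, within $4\sqrt{L/N}$ in operator norm, the isometry

$$|c\rangle\mapsto(-1)^{[x\in\bigcup_jc_j]}\,|c\rangle|\Gamma_c\rangle^{\otimes2L}.\tag{12}$$

The overlaps $\langle\Gamma_c|\Gamma_{c'}\rangle=\sum_ap(a)\operatorname{Tr}(\sqrt{\rho_{a,c}}\sqrt{\rho_{a,c'}})$ lie in $[0,1]$. They are at least $1-\ell$ when $c$ and $c'$ differ in one entry.

*The search.* Put $\zeta=\sqrt{L/N}+L\ell$. Let $B$ be the largest power of 4 with $\sqrt B\,\zeta\le1/200$, or $B=1$ if there is none. In both cases
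$$KDB\le N,\qquad J\zeta\le1/200,\qquad B^{-1/2}\le400\,\zeta .$$
Split the cells into blocks of $B$ cells, and the blocks into $N/(KDB)$ batches of $K$ blocks.

For each batch, start register $j$ in the uniform superposition over the cells of block $j$. Apply $J$ times the encoded oracle, followed by the inversion about the mean on each register separately. Then measure $c$, and perform step 1 and measurement (a) once more. We call this last measurement the *final reading*.

Consider the batch in which $x$ lies, say in block $j^*$, and suppose first that (12) is exact. The sign in (12) then depends only on $c_{j^*}$, and it is the Grover oracle for that register. Discarding the copies multiplies the $(c,c')$ entry of the density matrix by $\langle\Gamma_{c'}|\Gamma_c\rangle^{2L}$.

Let $|\gamma\rangle$ be the state that register $j^*$ would have at this point without noise. In the Heisenberg picture, the multiplication changes the observable $|\gamma\rangle\langle\gamma|\otimes I$ by an operator that is block diagonal in the other $K-1$ registers. Within a block, $c$ and $c'$ differ in at most one entry. The $(i,k)$ entry of the block therefore has modulus at most $2L\ell\,|\gamma_i\gamma_k|$, and the block has Frobenius norm at most $2L\ell$.

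Hence each iteration lowers by at most $2L\ell$ the probability that register $j^*$ is in its noiseless state. This holds whatever the state of the other registers. After $J$ iterations, register $j^*$ is within trace distance $\sqrt{2JL\ell}$ of its noiseless state. Including the error in (12), the measured cell $c_{j^*}$ contains $x$ with probability at least
$$\frac{15}{16}-\sqrt{2JL\ell}-4J\sqrt{L/N}>0.8 .$$

*The unknown first bit.* Run the whole procedure for both values of $x_1$. There are at most $N$ final readings. The sign of $|0,x\rangle$ does not affect them, so each one misjudges some pair with probability at most $N^{-2}$, whichever value was guessed. The pair $\{x,x+e_1\}$ is thus identified with probability at least $0.8-1/N$.

Take $y$ in this pair, make a reduced call on $(|y\rangle+|y+e_2\rangle)/\sqrt2$, and measure the second qubit in the basis $|\pm\rangle$. The sign is $-$ with probability $1-q$ if $y=x$, and $q$ otherwise. A majority of $O(1/\kappa)$ trials decides with error at most $0.01$. The total success probability exceeds $1/2$.

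Apart from these trials, the number of calls is
$$\frac{2N}{KDB}(2J+1)L=O\Big(\frac{NL}{KD}\,\zeta\Big).$$
Since $L=O(KDn/\kappa)$, this gives (11). ∎

### 4.3 Leakage of the encoding

We use the Bures distance between positive semidefinite matrices [14]. It is the minimum $d(\rho,\sigma)$ of the Frobenius norm $\|X-X'\|_2$ over factorizations $\rho=XX^\dagger$ and $\sigma=X'X'^\dagger$. It is a metric, and
$$d^2(\rho,\sigma)=\operatorname{Tr}\rho+\operatorname{Tr}\sigma-2\|\sqrt\rho\sqrt\sigma\|_1 .$$
The function $d^2$ is homogeneous of degree one. Concatenating the columns of factorizations shows that

$$d^2(\rho+\rho',\sigma+\sigma')\le d^2(\rho,\sigma)+d^2(\rho',\sigma').\tag{13}$$

For states, Hölder's inequality applied to $\rho^{1/4}(\rho^{1/4}\sigma^{1/4})\sigma^{1/4}$ gives $\|\sqrt\rho\sqrt\sigma\|_1^2\le\operatorname{Tr}\sqrt\rho\sqrt\sigma$. Therefore

$$1-\operatorname{Tr}\sqrt\rho\sqrt\sigma\le d^2(\rho,\sigma).\tag{14}$$

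We also need the known comparison with the Bures $\chi^2$ divergence [15]. If $P=\operatorname{diag}(p_z)>0$ and $P+\Delta\ge0$, then

$$d^2(P,P+\Delta)\le\chi^2:=\sum_{z,z'}\frac{2|\Delta_{zz'}|^2}{p_z+p_{z'}} .\tag{15}$$

Here is a proof that does not require unit traces. Let $Y\ge0$ solve $YPY=P+\Delta$, and put $\Theta=Y^2-I$. Then $d^2\le\operatorname{Tr}P(Y-I)^2\le\operatorname{Tr}P\Theta^2$. Moreover $\operatorname{Tr}P\Theta^2=\operatorname{Tr}\Theta\Delta\le(\chi^2\operatorname{Tr}P\Theta^2)^{1/2}$ by Cauchy–Schwarz, so $\operatorname{Tr}P\Theta^2\le\chi^2$.

The leakage is governed by a function of Gallager's type [16],

$$g(s)=\sum_{a=0}^1\Big(\sum_{z=0}^1p_1(a,z)^{\frac1{1+s}}\Big)^{1+s}=\Big[(1-\varepsilon)^{\frac1{1+s}}+(\varepsilon/3)^{\frac1{1+s}}\Big]^{1+s}+\frac{2^{1+s}\varepsilon}3 ,\tag{16}$$

and by the number

$$\beta=g(1)-1=1-\big(\sqrt{1-\varepsilon}-\sqrt{\varepsilon/3}\big)^2 .\tag{17}$$

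**Lemma 4.** *(a) If $W=\{0,e_1\}$, then $\ell\le10K^{-1-s}g(s)^n$ for every $s\in[0,1]$.*

*(b) If $K=1$, then $\ell\le2\sum_{u\in W^\perp\setminus\{0\}}\beta^{|u|}$, where $|u|$ is the Hamming weight.*

*Proof.* (a) Fix $a$, and let $c,c'$ differ in entry $j$. By (13) we may drop the terms of (9) that belong to the other entries. The triangle inequality and a second use of (13) then give
$$d^2(\rho_{a,c},\rho_{a,c'})\le\tfrac12d^2\Big(P_a+\frac{\sigma_{a,c_j}}K,P_a+\frac{\sigma_{a,c'_j}}K\Big)\le2\max_yd^2\Big(P_a+\frac{|\eta_{a,y}\rangle\langle\eta_{a,y}|}K,P_a\Big).$$

List the values $p(z|a)$ in decreasing order as $p_{(1)}\ge p_{(2)}\ge\cdots$, and let $k$ denote the rank of $z$. Write $\eta=\eta_{a,y}$, and let $\eta'$ be its restriction to the ranks $k\le K$. By (13) and (15) respectively,
$$d^2\Big(P_a+\frac{\eta\eta^\dagger}K,P_a+\frac{\eta'\eta'^\dagger}K\Big)\le\frac1K\sum_{k>K}p_{(k)},$$
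$$d^2\Big(P_a+\frac{\eta'\eta'^\dagger}K,P_a\Big)\le\frac2{K^2}\sum_{k,k'\le K}\min\{p_{(k)},p_{(k')}\}\le\frac4{K^2}\sum_{k\le K}k\,p_{(k)} .$$
Combine these by the triangle inequality and $(\sqrt u+2\sqrt v)^2\le5(u+v)$. Averaging over $a$ and using (14), we find
$$\ell\le\frac{10}K\,\mathbb E\min\{1,k/K\}\le10K^{-1-s}\,\mathbb E\,k^s ,$$
where $(a,z)$ has distribution $p$. Finally, $k\le\sum_{z'}(p(a,z')/p(a,z))^{1/(1+s)}$, so $\mathbb E\,k^s\le g(s)^n$. This last step is Arıkan's guessing bound [17].

(b) In the same way, $d^2(\rho_{a,c},\rho_{a,c'})\le d^2(\sigma_{a,c},P_a)+d^2(\sigma_{a,c'},P_a)$. For a cell $c$, the $(z,z+u)$ entry of $\sigma_{a,c}$ is $\pm\sqrt{p(z|a)p(z+u|a)}$ if $u\in W^\perp$, and zero otherwise. The harmonic mean is at most the geometric mean, so (15) gives
$$\sum_ap(a)\,d^2(\sigma_{a,c},P_a)\le\sum_{u\in W^\perp\setminus\{0\}}\ \sum_{a,z}\sqrt{p(a,z)p(a,z+u)} .$$
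The inner sum factorizes over the qubits and equals $\beta^{|u|}$. Now apply (14). ∎

### 4.4 Query law and absolute threshold

Define

$$A(s)=\frac{1+s+\log_2g(s)}{1+2s},\qquad\alpha(\varepsilon)=\min_{0\le s\le1}A(s).\tag{18}$$

**Theorem 5.** *Fix $0<\varepsilon<3/4$. The implied constants below depend only on $\varepsilon$.*

*(a) $Q(N,\varepsilon)=O(n^2N^{\alpha(\varepsilon)})$, and $\alpha(\varepsilon)\le\frac13\big(2+\log_2(1+\beta)\big)<1$.*

*(b) There is $s_*>0$ with $A(s_*)>1/2$ and $Q(N,\varepsilon)=\Omega(n^{-4}N^{A(s_*)})$.*

*(c) If $\varepsilon\ge1/10$, then $Q(N,\varepsilon)=\Omega(n^{-4}N^{\alpha(\varepsilon)})$.*

*Proof.* (a) Fix $s\in[0,1]$. Proposition 3 and Lemma 4(a) give
$$Q=O\big(n^2(\sqrt{NK}+NK^{-s}g(s)^n)\big).$$
Since $1\le g(s)\le2^s$, the number $K_0=N^{2A(s)-1}$ lies in $[1,N]$. Take a power of two $K\le N/2$ with $K_0/2\le K\le K_0$. Both terms are then $O(N^{A(s)})$. The bound on $\alpha$ is the value $A(1)$, and $\beta<1$ by (17).

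(b) For $a\in\{0,1\}$ let $u_a=\sum_zp_1(a,z)^{1/(1+s)}$. Define a distribution $\pi_s$ on $\{0,1\}^2$ by
$$\pi_s(a)=\frac{u_a^{1+s}}{g(s)},\qquad\pi_s(z|a)=\frac{p_1(a,z)^{1/(1+s)}}{u_a}.$$
Let $H_s$ be the conditional entropy of $z$ given $a$ under $\pi_s$, and $I_s$ the relative entropy of $\pi_s$ with respect to $p_1$, both in bits. From $\pi_s(a,z)/p_1(a,z)=\pi_s(z|a)^{-s}/g(s)$ we get $I_s=sH_s-\log_2g(s)$. Hence

$$A(s)=\frac1{1+2s}\,(1-I_s)+\frac{2s}{1+2s}\cdot\frac{1+H_s}2 .\tag{19}$$

Let $\Phi(s)=H_s+2I_s-1$. Then $\Phi(0)=H_0-1<0$. As $s\to\infty$, $\pi_s$ tends to a distribution in which $z$ is uniform given $a$. This limit differs from $p_1$, so $\Phi$ has a positive limit. Thus $\Phi$ has a root $s_*>0$. At any root, (19) gives
$$1-I_{s_*}=\frac{1+H_{s_*}}2=A(s_*)>\frac12 .$$

Round $\pi_{s_*}$ to a distribution with denominator $n$, and let $G$ be the set of patterns $(a,z)$ with this empirical distribution. Since $\pi_{s_*}$ has full support, rounding changes both entropies by $O(1/n)$. The standard estimates for type classes [18] give
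$$M=\Omega(n^{-2}N^{H_{s_*}}),\qquad\tau=\Omega(n^{-4}N^{-I_{s_*}}).$$
Proposition 2 now proves (b).

(c) It suffices to show $\Phi(1)>0$. We can then take $s_*<1$, so that $A(s_*)\ge\alpha$. Put
$$t=\frac{\sqrt{1-\varepsilon}-\sqrt{\varepsilon/3}}{\sqrt{1-\varepsilon}+\sqrt{\varepsilon/3}},\qquad\omega=\pi_1(a=0)=\frac1{1+(1-t)^2}.$$
Then $2/g(1)=1+\omega t^2$ and $(1-H_1)\ln2=\omega f(t)$, where
$$f(t)=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)=\sum_{m\ge1}\frac{t^{2m}}{2m(2m-1)} .$$
Since $\Phi(1)=2(1-\log_2g(1))-3(1-H_1)$, we obtain
$$\frac{\Phi(1)\ln2}{\omega t^2}=\frac{2\ln(1+\omega t^2)}{\omega t^2}-\frac{3f(t)}{t^2}.$$
The right side decreases on $0<t<1$, because $\omega t^2$ and $f(t)/t^2$ increase. At $t=0.68$ we have $\omega=0.90711\ldots$ and $f(t)=0.25347\ldots$, so
$$2\ln(1+\omega t^2)>0.70>0.69>3\omega f(t).$$
Finally, $\varepsilon\ge1/10$ implies $t\le(\sqrt{27}-1)/(\sqrt{27}+1)<0.68$. ∎

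At $\varepsilon=3/4$ a call replaces the query register by the maximally mixed state and reveals nothing about $x$. The absolute threshold for a polynomial speedup is therefore exactly

$$\varepsilon_{th}^{\max}=3/4 .\tag{20}$$

The closed form in Theorem 5(a) gives the following values.

| $\varepsilon$ | $5.1\times10^{-4}$ | $0.01$ | $0.043$ | $0.1$ | $0.5$ |
|---|---|---|---|---|---|
| upper bound on $\alpha(\varepsilon)$ | $0.680$ | $0.722$ | $0.779$ | $0.833$ | $0.979$ |

The speedup persists for $\varepsilon\ge1/2$, where the depolarizing channel is entanglement breaking. This is possible because the coherence is stored in the noiseless copy of the address.

### 4.5 Noise on both sides of the oracle

If bit flips can also occur before the oracle, the algorithm cannot tell at which address the oracle acted. The bound $\Omega(\varepsilon N)$ of [10] exploits this on one qubit. We show that the contributions of the $n$ qubits add up.

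**Theorem 6.** *For $0<\varepsilon\le3/4$,*

$$Q_2(N,\varepsilon)\ge\frac N{960}\min\{1,n\varepsilon\}.\tag{21}$$

*For $\varepsilon\le1/(40n)$ we have $Q_2(N,\varepsilon)=\Theta(\sqrt N+n\varepsilon N)$, with absolute constants.*

*Proof.* The depolarizing channel is the composition, in any order, of independent $X$, $Y$ and $Z$ flips of probability $\nu$, where $(1-2\nu)^2=1-4\varepsilon/3$ and $\varepsilon/3\le\nu\le1/2$. For a lower bound we may keep only the $X$ flips on the address. A call is then $X^{a'}O_xX^a=X^mO_{x+a}$, where $a,a'$ are independent flip patterns and $m=a+a'$. Take
$$C_x=\sum_{m,a}\sqrt{\Pr(m,a)}\,X^mO_{x+a}\otimes|m,a\rangle ,$$
and let $C_0$ be the same with $I$ in place of $O_{x+a}$. Let $R_x$ be the projector onto the span of the vectors $\sum_a\sqrt{\Pr(a|m)}\,|m,a\rangle$. Then $R_xC_0=C_0$, so $b=0$.

The left side of (6) is a sum over the input address and the input response $|\pm\rangle$. Components with response $|+\rangle$ contribute their share of $\|\phi\|^2$. Let $\phi_y,\psi_y$ be the components with address $y$ and response $|-\rangle$. Put $a=x+y$ and $\xi_m=\Pr(a|m)$. These components contribute
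$$\mathbb E_m\|(1-2\xi_m)\phi_y-2\xi_m\psi_y\|^2 .$$

Write $\bar\xi=\mathbb E_m\xi_m=\Pr(a)$ and $\lambda=1-(1-\nu)^n$, so that $\bar\xi\le1-\lambda$. If $m_i=1$, then $a_i$ is uniform given $m$. Hence $\xi_m\le1/2$ for $m\ne0$, and
$$\mathbb E_m\,\xi_m(1-\xi_m)\ge\tfrac12\Pr(a,\ m\ne0)=\tfrac12\bar\xi(1-\bar\xi)\ge\tfrac12\lambda\bar\xi .$$
The contribution is therefore at most
$$(1-2\lambda\bar\xi)\|\phi_y\|^2+4\bar\xi\|\phi_y\|\|\psi_y\|+4\bar\xi\|\psi_y\|^2\le\|\phi_y\|^2+\frac{6\bar\xi}\lambda\|\psi_y\|^2 .$$
So (6) holds with $F_x=(6/\lambda)\sum_y\Pr(a=x+y)|y\rangle\langle y|$, and $r=6/(\lambda N)$. Lemma 1 gives $Q_2\ge\lambda N/240$. Since $\lambda\ge1-e^{-n\varepsilon/3}\ge\frac14\min\{1,n\varepsilon\}$, (21) follows. The bound $\Omega(\sqrt N)$ is the noiseless one [2].

The upper bound uses short runs followed by checks, as in [6, 8]. A call is faulty with probability at most $4n\varepsilon\le1/10$. Let $B\le N$ be the largest power of 4 with $4n\varepsilon\sqrt B\le1/10$, and run Grover's algorithm on each block of $B$ addresses. The block containing $x$ returns it with probability at least $15/16-1/10$.

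Check each candidate by repeated classical calls. Start a counter at 1, raise it on the answer "marked" and lower it otherwise. Reject at $0$ and accept at $n+1$. By the gambler's ruin formulas, $x$ is accepted with probability at least $8/9$, after $O(n)$ expected calls. Any other candidate is accepted with probability at most $9^{-n}$, after $O(1)$ expected calls.

The success probability exceeds $0.7$, and the expected number of calls is $O(N/\sqrt B+n)=O(\sqrt N+n\varepsilon N)$. Stopping at ten times this bound keeps the success probability above $1/2$. ∎

### 4.6 Allowed-error law

We finally ask how much noise is compatible with keeping all, or nearly all, of the quadratic speedup.

**Theorem 7.** *(a) Let $\varepsilon\le 3/4$ depend on $N$. Each of the statements $Q=O(\sqrt N)$ and $Q_2=O(\sqrt N)$ holds if and only if $\varepsilon=O(1/(n\sqrt N))$.*

*(b) Let $\varepsilon$ be fixed and $\mathcal L=\log_2(1/\varepsilon)$. As $N\to\infty$, every limit point of $\log Q/\log N$ lies between*

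$$\frac12+\Big(\frac14-o(1)\Big)\frac{\log_2\mathcal L}{\mathcal L}\qquad\text{and}\qquad\frac12+\Big(\frac12+o(1)\Big)\frac{\log_2\mathcal L}{\mathcal L},\tag{22}$$

*where $o(1)$ refers to $\varepsilon\to0$.*

*Proof.* (a) Sufficiency follows from Theorem 6 and $Q\le Q_2$. For necessity, let $G$ be the set of the $n$ single $Z$ errors. Then $M=n$, and $\tau=n(\varepsilon/3)(1-\varepsilon)^{n-1}\ge n\varepsilon/9$ when $\varepsilon\le1/n$. Proposition 2 and monotonicity in $\varepsilon$ give
$$Q_2\ge Q\ge\frac1{160}\min\Big\{\sqrt{nN},\ \frac N9\min\{1,n\varepsilon\}\Big\}.$$
This is $O(\sqrt N)$ only if $n\varepsilon\sqrt N$ is bounded.

(b) Let $h$ be the binary entropy, and let $\varepsilon$ be small. For the lower bound, define $\delta$ by $(\varepsilon/3)^\delta(1-\varepsilon)=2^{-1/2}$, so that $\delta\sim1/(2\mathcal L)$. Let $G$ be the set of pure $Z$ errors of weight $\lfloor\delta n\rfloor$. Then $M=N^{h(\delta)-o(1)}$ and $\tau\ge M/\sqrt N$. Proposition 2 gives the exponent $(1+h(\delta))/2$, which is the first expression in (22).

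For the upper bound, fix $\theta>0$ and put $\delta=(1+\theta)/\mathcal L$ and $K=1$. Following the Gilbert–Varshamov construction, let $W^\perp$ be a maximal subspace of the hyperplane $\{u:u_1=0\}$ whose nonzero vectors all have weight above $\delta n$. Then $e_1\in W$. By maximality, every vector of the hyperplane is within distance $\delta n$ of $W^\perp$, so $D\le2N^{h(\delta)}$.

For small $\varepsilon$ we have $\beta\le\delta$, and Lemma 4(b) gives
$$\ell\le2\sum_{|u|>\delta n}\beta^{|u|}\le2(\beta/\delta)^{\delta n}(1+\delta)^n\le2(e\beta/\delta)^{\delta n}.$$
Since $\log_2(1/\beta)=\mathcal L/2+O(1)$, the quantity $\frac12+\frac12h(\delta)+\delta\log_2(e\beta/\delta)$ tends to $-\theta/2$ as $\varepsilon\to0$. Hence $ND\ell=O(\sqrt{ND})$ for small $\varepsilon$, and Proposition 3 gives the exponent $(1+h(\delta))/2$. As $\theta$ is arbitrary, this is the second expression in (22). ∎

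The allowed-error law for a budget of $O(\sqrt N)$ calls is thus

$$\varepsilon_{th}(N)=\Theta\Big(\frac1{\sqrt N\log N}\Big)\tag{23}$$

in both models. The models separate as soon as the budget grows to $N^{1/2+\delta}$, for a small fixed $\delta>0$. With noise on both sides, Theorem 6 gives an allowed error $\Theta(N^{\delta-1/2}/\log N)$. With noise only after the oracle, (22) gives an allowed error $2^{-\Theta(\delta^{-1}\log\delta^{-1})}$, which does not depend on $N$.

## 5. CONCLUSIONS

When independent depolarizing noise follows the oracle, quantum search keeps a polynomial speedup up to complete depolarization. The absolute threshold is $3/4$, compared with the value $5.1\times10^{-4}$ guaranteed in [11]. For $1/10\le\varepsilon<3/4$ the optimal number of calls is $N^{\alpha(\varepsilon)}$ up to a power of $\log N$, with $\alpha$ given by (18).

When the noise acts on both sides, the optimal number of calls is $\Theta(\sqrt N+\varepsilon N\log N)$ until it becomes linear in $N$. In both models the full quadratic speedup requires an error of order at most $1/(\sqrt N\log N)$. This law is proved for all algorithms, and it is the counterpart for oracle noise of the $N^{-1.1}$ law fitted in [3].

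Two limitations remain. For $\varepsilon<1/10$ we have bounded the optimal exponent but have not determined it. The upper bound uses only $s\le1$ and the lower bound any $s>0$, which parallels the gap between the random-coding and sphere-packing exponents of a classical channel. Also, the encoded algorithm is efficient only in oracle calls. At fixed $\varepsilon$ it uses a noiseless workspace of $N^{\Omega(1)}$ qubits, and we have not bounded its number of gates. The threshold (20) therefore does not apply to networks, such as that of [3], in which every gate is noisy.

1. L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).
2. C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).
3. P. J. Salas, *Noise effect on Grover algorithm*, e-print arXiv:0801.1261 (2008).
4. H. Azuma, Phys. Rev. A **65**, 042311 (2002).
5. O. Regev and L. Schiff, in *Proceedings of ICALP 2008*, LNCS **5125**, p. 773.
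6. P. Vrana, D. Reeb, D. Reitzner and M. M. Wolf, New J. Phys. **16**, 073033 (2014).
7. S. Chen, J. Cotler, H.-Y. Huang and J. Li, Nat. Commun. **14**, 6001 (2023).
8. A. Rosmanis, *Quantum search with noisy oracle*, e-print arXiv:2309.14944 (2023).
9. M. Agarwal, S. Rao and F. Song, *Noisy quantum query complexity via fractional block sensitivity*, e-print arXiv:2610.00506 (2026).
10. A. Rosmanis, *Addendum to "Quantum search with noisy oracle"*, e-print arXiv:2405.11973 (2024).
11. R. Shen and S. Choi, *Oracle distillation*, e-print arXiv:2609.31596 (2026).
12. M. Boyer, G. Brassard, P. Høyer and A. Tapp, Fortschr. Phys. **46**, 493 (1998).
13. D. Kretschmann, D. Schlingemann and R. F. Werner, IEEE Trans. Inf. Theory **54**, 1708 (2008).
14. A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976); R. Bhatia, T. Jain and Y. Lim, Expo. Math. **37**, 165 (2019).
15. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994); C. Bădescu, R. O'Donnell and J. Wright, *Quantum state certification*, in *Proceedings of STOC 2019*.
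16. R. G. Gallager, IEEE Trans. Inf. Theory **11**, 3 (1965).
17. E. Arıkan, IEEE Trans. Inf. Theory **42**, 99 (1996).
18. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Section 11.1.
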